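\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\mathsf k}

\title[The period of a graph and the talented monoid]{The period of a graph and the talented monoid:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{16S88, 20M14}
\keywords{directed graph, talented monoid, order ideal, period, Leavitt path algebra}

\begin{document}

\begin{abstract}
Cordeiro, Gon\c{c}alves and Hazrat proved that a finite graph without sources is strongly connected of period $d$ exactly when its talented monoid is the direct sum of $d$ simple order ideals which the shift permutes cyclically. We give a short proof which starts from the presentation of the monoid and quotes no other result. A pigeonhole argument produces a simple order ideal, and its simplicity forces it to be fixed by the length of every closed path. As an application, the same argument recovers their description of the zero component of a purely infinite simple Leavitt path algebra, without $K$-theory.
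\end{abstract}

\maketitle

\section{Introduction}

To a row-finite graph $E=(E^0,E^1,s,r)$ one attaches its \emph{talented monoid} $T_E$. This is the commutative monoid with generators $v(i)$, for $v\in E^0$ and $i\in\Z$, and relations
\begin{equation}\label{rel}
v(i)=\sum_{e\in s^{-1}(v)}r(e)(i+1)\qquad(v\text{ not a sink},\ i\in\Z).
\end{equation}
The integers act on it by the shifts ${}^n v(i)=v(i+n)$. It is a graded version of the graph monoid of Ara, Moreno and Pardo~\cite{AMP}, and it models the positive cone of the graded Grothendieck group of the Leavitt path algebra $L_\kk(E)$; see \cite{AHLS,H,HL}. Its role in the graded classification of these algebras makes it natural to ask which features of $E$ can be read from $T_E$.

The period is one such feature. Cordeiro, Gon\c{c}alves and Hazrat \cite[Theorem~6.2]{CGH} showed that a finite graph $E$ with no sources is strongly connected of period $d$ precisely when
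\[
T_E=I\oplus{}^1I\oplus\cdots\oplus{}^{d-1}I
\]
for a simple order ideal $I$ with ${}^dI=I$, and that this decomposition is unique. Their proof identifies $T_E$ with the graph monoid of the covering graph of $E$ and applies the Confluence Lemma of \cite{AMP} repeatedly, in both directions. The equality ${}^dI=I$ comes from a stabilising sequence of sets of vertices and a chain of weighted inequalities, and the simplicity of $I$ is deduced afterwards.

The closest earlier work is that of Pask and Rho \cite{PR} on the fixed point algebra of the gauge action on $C^*(E)$. They split the covering graph into $d$ components and show that each is cofinal. This rests on the classical theorem that paths of all large lengths in the appropriate residue class join any two vertices \cite[\S4]{PR}. For aperiodic graphs, that theorem was applied to $T_E$ by Bock and Sebandal \cite[\S3]{BS}.

In this note we prove the full theorem (Theorem~\ref{main}) by obtaining simplicity \emph{first}. A count shows that $T_E$ has finitely many order ideals, so it has a simple one, $I$, and after a shift $I$ contains a given vertex $v$. A closed path of length $n$ at $v$ gives $v(n)\leq v$. The simple order ideals $I$ and ${}^nI$ then share a nonzero element, so they are equal. As the stabiliser of $I$ is a group, ${}^dI=I$. The direct sum is visible in the relations~\eqref{rel}, and the converse follows from one homomorphism to a monoid with two elements. We need no confluence, no covering graph, no classification of order ideals, and no theorem on the existence of paths of prescribed length.

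The individual ingredients are familiar. Sorting vertices into residue classes goes back to Frobenius; see \cite[\S4.5]{LM} and \cite[Lemma~4.3]{PR}. Bounding the number of ideals by the width of a diagram is a standard consequence of Bratteli's description of the ideals of an AF algebra~\cite{B}. Our converse is a form of the usual argument relating cofinality to hereditary saturated sets; see \cite[Lemma~2.9.6]{AAS} and \cite{HL}. The contribution here is the way they are combined.

Section~\ref{prelim} fixes notation, and Section~\ref{period} contains the whole proof. In Section~\ref{algebra}, on which that proof does not depend, we run the argument inside the ring $L_\kk(E)_0$ and recover \cite[Theorem~6.11]{CGH}.

\section{Preliminaries}\label{prelim}

Throughout, $\N=\{0,1,2,\dots\}$, and a graph has at least one vertex.

\subsection{Graphs}
A graph is \emph{finite} if $E^0$ and $E^1$ are finite. A \emph{sink} emits no edge and a \emph{source} receives none. Paths are finite, $|\mu|$ denotes the length of $\mu$, and vertices count as paths of length $0$. A \emph{cycle} is a closed path of positive length whose edges have distinct sources. We say that $v$ \emph{flows} to $w$ if there is a path from $v$ to $w$, and that $E$ is \emph{strongly connected} if every vertex flows to every vertex. The \emph{period} of $v$ is the greatest common divisor of the lengths of the closed paths based at $v$.

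In a finite graph without sources, following edges backwards from any vertex $w$ eventually repeats a vertex. Hence some vertex on a cycle flows to $w$.

\subsection{Monoids}
In a commutative monoid $M$ we write $x\leq y$ if $x+z=y$ for some $z$. An \emph{order ideal} is a submonoid $I$ such that $x\leq y\in I$ implies $x\in I$. Thus a sum lies in $I$ exactly when all its terms do. The order ideal generated by $x$ is denoted by $[x]$. We write $M=I_1\oplus\cdots\oplus I_d$ if every element of $M$ is uniquely of the form $x_1+\cdots+x_d$ with $x_a\in I_a$.

An order ideal is \emph{simple} if it is minimal among the nonzero order ideals. Since intersections of order ideals are order ideals, \emph{an order ideal which contains one nonzero element of a simple order ideal contains all of it}.

\begin{lemma}\label{summands}
Let $M=I_1\oplus\cdots\oplus I_d$, where the $I_a$ are simple order ideals. Then every nonzero order ideal $K$ contains some $I_a$. In particular, $M$ has exactly $d$ simple order ideals, namely the $I_a$.
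\end{lemma}

\begin{proof}
Write a nonzero element of $K$ as $x_1+\cdots+x_d$ with $x_a\in I_a$. Some $x_a$ is nonzero, and it lies in $K$. Hence $I_a\subseteq K$.
\end{proof}

\subsection{The talented monoid}
We write $v$ for $v(0)$ and call $i$ the \emph{level} of $v(i)$. Shifts are automorphisms of $T_E$, so they permute its simple order ideals. We use two immediate consequences of \eqref{rel}.
\begin{enumerate}[label=(T\arabic*)]
\item A nonempty sum of generators is nonzero, because both sides of each relation are nonempty sums. In particular, $x+y=0$ implies $x=y=0$.
\item If $\mu$ is a path from $v$ to $w$, then $w(i+|\mu|)\leq v(i)$ for all $i$. For an edge this is \eqref{rel}, and the general case follows by induction.
\end{enumerate}

\section{The period of a graph and the talented monoid}\label{period}

We begin with the count.

\begin{lemma}\label{count}
If $E$ is a finite graph without sinks, then $T_E$ has at most $2^{|E^0|}$ order ideals. In particular, it has a simple one.
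\end{lemma}

\begin{proof}
For an order ideal $I$, put $I_n=\{w\in E^0\mid w(n)\in I\}$. Let $I$ and $J$ be distinct order ideals, say with $x\in I\setminus J$. For every large $n$, the relations \eqref{rel} rewrite $x$ as a sum of generators of level $n$. All of these lie in $I$ and at least one is not in $J$, so $I_n\neq J_n$. Hence, for $n$ large, any finite family of distinct order ideals gives distinct subsets of $E^0$.
\end{proof}

\begin{proposition}\label{decomp}
Let $E$ be a finite strongly connected graph with at least one edge, and let $v$ be a vertex of period $d$. Then $I=[v]$ is a simple order ideal, ${}^dI=I$, and $T_E=I\oplus{}^1I\oplus\cdots\oplus{}^{d-1}I$.
\end{proposition}

\begin{proof}
The hypotheses imply that $E$ has no sinks and that $d\geq1$.

By Lemma~\ref{count} there is a simple order ideal $I$. It contains some generator, and so by (T2) it contains some $v(j)$. Replacing $I$ by ${}^{-j}I$, we have $v\in I$, and thus $I=[v]$.

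Let $\mu$ be a closed path at $v$. The nonzero element $v(|\mu|)$ lies in ${}^{|\mu|}I$, and by (T2) it also lies in $I$. Both ideals are simple, so ${}^{|\mu|}I=I$. The subgroup $\{n\in\Z\mid{}^nI=I\}$ therefore contains the lengths of all closed paths at $v$, and hence their greatest common divisor. Thus ${}^dI=I$.

For each vertex $w$ choose a path from $v$ to $w$, and let $\ell(w)$ be its length; take $\ell(v)=0$. Any two paths from $v$ to $w$ have congruent lengths modulo $d$, as one sees by appending to both the same path back to $v$. Hence $\ell(r(e))\equiv\ell(s(e))+1\pmod d$ for every edge $e$. Give $w(i)$ the \emph{colour} $i-\ell(w)\in\Z/d\Z$, and let $T_a$ be the submonoid generated by the generators of colour $a$. Each relation \eqref{rel} involves only one colour. So there is an endomorphism of $T_E$ which fixes the generators of colour $a$ and sends the others to $0$, and these projections give
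\[
T_E=T_0\oplus T_1\oplus\cdots\oplus T_{d-1},\qquad T_a={}^aT_0.
\]

It remains to see that $T_0=I$. By (T1), the direct summand $T_0$ is an order ideal. It contains $v$, so $I\subseteq T_0$. Conversely, a generator of colour $0$ has the form $w(\ell(w)+kd)$ with $k\in\Z$, and (T2) gives
\[
w(\ell(w)+kd)\leq v(kd)\in{}^{kd}I=I.\qedhere
\]
\end{proof}

We can now prove the theorem of Cordeiro, Gon\c{c}alves and Hazrat.

\begin{theorem}[{\cite[Theorem~6.2]{CGH}}]\label{main}
For a finite graph $E$ without sources and $d\in\N$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $E$ is strongly connected and every vertex has period $d$.
\item $E$ is strongly connected and some vertex has period $d$.
\item $T_E=I\oplus{}^1I\oplus\cdots\oplus{}^{d-1}I$ for a simple order ideal $I$ with ${}^dI=I$.
\end{enumerate}
The decomposition in \textup{(3)} is unique up to the order of its summands, and for each vertex $v$ one has $I=[{}^iv]$ for some $0\leq i<d$.
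\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) is clear. Since $E$ has no sources it has an edge, so (2)$\Rightarrow$(3) is Proposition~\ref{decomp}.

(3)$\Rightarrow$(1). Let $u$ be a vertex on a cycle. A vertex $w$ flows to $u$ if and only if $r(e)$ does for some $e\in s^{-1}(w)$; for $w=u$, use the cycle. Hence the rule
\[
\chi(w(i))=\begin{cases}\infty&\text{if $w$ flows to $u$},\\ 0&\text{otherwise}\end{cases}
\]
respects \eqref{rel} and defines a homomorphism from $T_E$ to the additive monoid $\{0,\infty\}$. The set $K=\chi^{-1}(0)$ is a shift-invariant order ideal, and $u\notin K$. If $K$ were nonzero, it would contain one shift of $I$ by Lemma~\ref{summands}, hence every shift of $I$, and hence all of $T_E$. So $K=\{0\}$, and by (T1) every vertex flows to $u$. Every vertex can be reached from some such $u$, because $E$ is finite without sources. Thus $E$ is strongly connected.

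Now let $v$ be any vertex, and let $d'$ be its period. Proposition~\ref{decomp} writes $T_E$ as the direct sum of the simple order ideals $[{}^iv]$, $0\leq i<d'$. By Lemma~\ref{summands}, both this decomposition and the one in (3) list all the simple order ideals of $T_E$. Therefore $d'=d$ and the two lists agree, which also proves the last assertion.
\end{proof}

\begin{example}
The graph $u\rightleftarrows v\rightleftarrows w$, considered in \cite{CGH}, has period $2$. Take $\ell(u)=\ell(w)=1$. The generators of colour $0$ are $v(2k)$, $u(2k+1)$ and $w(2k+1)$. Their relations reduce to
\[
u(2k+1)=w(2k+1)=v(2k+2),\qquad v(2k)=2v(2k+2).
\]
So $[v]\cong\N[1/2]$, and the talented monoid is a direct sum of two copies of $\N[1/2]$.
\end{example}

\section{Purely infinite simple Leavitt path algebras}\label{algebra}

In \cite{CGH}, Theorem~\ref{main} is transferred to Leavitt path algebras through graded projective modules, Dade's theorem and the ideal theory of regular rings. The argument of Section~\ref{period} can instead be applied to the algebra itself.

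Let $E$ be a finite graph without sinks, $\kk$ a field, and $L=L_\kk(E)=\bigoplus_{i\in\Z}L_i$ with its usual grading. Ideals are two-sided, and a product of subspaces means the span of the products. We say that a vertex \emph{connects} to a cycle if it flows to a vertex of that cycle. We use the following standard facts.
\begin{enumerate}[label=(L\arabic*)]
\item The vertices are nonzero in $L$. The space $L_i$ is spanned by the elements $\alpha\beta^*$, where $\alpha,\beta$ are paths with $r(\alpha)=r(\beta)$ and $|\alpha|-|\beta|=i$. Moreover $\alpha^*\alpha=r(\alpha)$, and $1=\sum_{|\alpha|=n}\alpha\alpha^*$ for each $n$ \cite[Chapters 1 and 2]{AAS}.
\item The ring $L_0$ is the increasing union of subalgebras $L_{0,n}$. Each $L_{0,n}$ is a product of at most $|E^0|$ matrix algebras over $\kk$, whose matrix units are the $\alpha\beta^*$ with $r(\alpha)=r(\beta)$ and $|\alpha|=|\beta|=n$ \cite[proof of Theorem~5.3]{AMP}.
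\item $L_iL_j=L_{i+j}$ for all $i,j\in\Z$ \cite[Theorem~4]{H}.
\item $L$ is purely infinite simple if and only if $E$ has a cycle, every cycle has an exit, and every vertex connects to every cycle \cite{AA}, \cite[p.~205]{ALPS}.
\end{enumerate}
By (L3), the formula ${}^iJ=L_iJL_{-i}$ defines an inclusion-preserving action of $\Z$ on the ideals of $L_0$.

\begin{proposition}\label{ring}
Suppose that every vertex of $E$ connects to every cycle, and let $v$ be a vertex of period $d$ which lies on a cycle. Then $L_0$ has exactly $d$ minimal ideals and is their direct sum.
\end{proposition}

\begin{proof}
Distinct ideals of $L_0$ have distinct intersections with $L_{0,n}$ for all large $n$. By (L2), $L_0$ therefore has at most $2^{|E^0|}$ ideals. Let $J$ be a minimal one. It contains a matrix unit $\alpha\alpha^*$. Extend $\alpha$ to a path $\gamma$ ending at $v$. Then $v=\gamma^*(\alpha\alpha^*)\gamma\in{}^{-|\gamma|}J$, so after a shift we may assume that $v\in J$, that is, $J=L_0vL_0$.

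If $\mu$ is a closed path at $v$, the nonzero element $v\mu\mu^*=\mu v\mu^*$ lies in both $J$ and ${}^{|\mu|}J$, so these minimal ideals are equal. Hence ${}^dJ=J$. Conversely, if ${}^iJ=J$, then $v\in L_ivL_{-i}$, and so $vL_iv\neq0$. By (L1), there are two paths starting at $v$ with a common range whose lengths differ by $i$. Appending a path back to $v$ shows that $d$ divides $i$. Thus $J$ has exactly $d$ distinct shifts.

A path $\alpha$ of length $|E^0|$ meets a cycle, so there is a path $\mu$ from $v$ to $r(\alpha)$. Then
\[
\alpha\alpha^*=(\alpha\mu^*)\,v\,(\mu\alpha^*)\in{}^{|\alpha|-|\mu|}J.
\]
By (L1), the sum of the shifts of $J$ contains $1$, so it is $L_0$. Finally, distinct minimal ideals annihilate each other. An element lying in one shift and in the sum of the others is therefore annihilated by $1$, so the sum is direct. Any further minimal ideal would also be annihilated by $1$, so there is none.
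\end{proof}

As in \cite{CGH}, the \emph{strongly connected component} of $E$ is the graph $E'$ which is left after deleting sources until none remain. Its vertices are those which can be reached from a cycle.

\begin{theorem}[{\cite[Theorem~6.11]{CGH}}]\label{pis}
For a finite graph $E$ without sinks, a field $\kk$ and $d\in\N$, the following conditions are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $L_\kk(E)$ is purely infinite simple, and $L_\kk(E)_0$ is a direct sum of $d$ minimal ideals.
\item $E$ has a cycle, every cycle has an exit, every vertex connects to every cycle, and $E'$ has period $d$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (L4), we may assume that the first three conditions of (2) hold. Let $v$ lie on a cycle. Then $E'$ is strongly connected and contains every closed path at $v$, so its period is the period of $v$. By Proposition~\ref{ring}, $L_0$ is a direct sum of that many minimal ideals. No other number can occur: as in the proof of that proposition, any such decomposition involves every minimal ideal.
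\end{proof}

\begin{corollary}[{\cite[\S6]{CGH}}]
Let $E$ and $F$ be finite strongly connected graphs, each with at least one edge. If $L_\kk(E)$ and $L_\kk(F)$ are graded isomorphic, then $E$ and $F$ have the same period.
\end{corollary}

\begin{proof}
The zero components are isomorphic, and by Proposition~\ref{ring} the period is the number of their minimal ideals.
\end{proof}

\end{document}
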